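\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\operatorname{\mathsf P}}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\inter}{int}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
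\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\title{Gaussian small ball probabilities with no loss in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small values of Gaussian processes have been linked to metric entropy since the work of Kuelbs and Li.
Mourtada recently obtained a two-sided estimate for every symmetric convex set, which loses a constant factor in the radius and a constant power of the probability.
We remove the second loss, as well as the symmetry assumption.
For the Gaussian process indexed by a convex body $K$ with covering numbers $N(K,r)$, we show that the quantile of order $1/N(K,r)$ of the oscillation is, within a universal factor, the expected modulus of continuity at scale $r$.
This determines all lower quantiles up to a universal factor, and yields a stochastic domination theorem for convex index sets and a formula for each intrinsic volume.
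We also estimate the Gaussian measure of an arbitrary convex set, with explicit constants and a dilation factor arbitrarily close to $1$, by an integral of mean squared distances.
In particular, this gives the logarithm of the solid angle of any convex cone within a factor of $6$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

The small ball problem asks for the probability that a Gaussian process stays uniformly small or, in geometric terms, for the Gaussian measure of a small symmetric convex set.
A general answer, valid up to constants in both the size of the set and the exponent of the probability, was given by Mourtada~\cite{Mou26}.
The aim of this paper is to obtain an answer with no constant in the exponent, and to extend it to all convex sets.

Section~\ref{sec:known} recalls the known estimates, and Section~\ref{sec:main} states our main theorem.
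Two consequences are drawn in Section~\ref{sec:conseq}.
Section~\ref{sec:general} treats convex sets without symmetry, that is, one-sided lower tails.
Further related work is discussed in Section~\ref{sec:related}.

\subsection{Gaussian processes and small ball probabilities}
\label{sec:known}

\paragraph{Setting.}
Let $X$ be a random vector whose law is the standard Gaussian measure $\gamma_n$ on $\R^n$, and let $B_2$ be the Euclidean unit ball.
For a convex body $K\subset\R^n$, we write $h_K(x)=\sup_{t\in K}\ip tx$ for the support function, $K^\circ=\{h_K\leq1\}$ for the polar set and $w(K)=\E h_K(X)$ for the Gaussian width.
Thus $\gamma_n(uK^\circ)$ is the probability that the process $(\ip tX)_{t\in K}$ stays below $u$.
The covering number $N(K,r)$ is the least number of translates of $rB_2$ needed to cover $K$.

\paragraph{Known estimates.}
Kuelbs and Li~\cite{KL93}, followed by Li and Linde~\cite{LL99}, determined the order of $-\log\gamma_n(uK^\circ)$ from covering numbers under regularity assumptions.
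Mourtada dispensed with these assumptions by also taking into account the local widths $w(K\cap rB_2)$.
For symmetric $K$ and $0<u<w(K)$, let
\begin{gather*}
r_*(K,u)=\inf\{r>0: w(K\cap rB_2)\geq u\},\qquad s_*(K,u)=\frac{u^2}{r_*(K,u)^2},\\
\widetilde s(K,u)=\sup\{s>0:\log N(K,u/\sqrt s)\geq s\},
\end{gather*}
where $\sup\varnothing=0$, and let $\overline s=\max\{s_*,\widetilde s\}$.

\begin{theorem}[\cite{Mou26}, Theorem 1.5]
\label{thm:mourtada}
There are universal constants $c_0,c$ such that, for every symmetric convex body $K\subset\R^n$ and $0<u<w(K)/c_0$,
\begin{equation}
\label{eq:mourtada}
c^{-1}\,\overline s(K,cu)\leq-\log\gamma_n(uK^\circ)\leq c\,\overline s(K,u/c).
\end{equation}
\end{theorem}

The constant $c$ plays two roles here.
Next to $u$, it changes the size of the process by a bounded factor, as in the usual estimates of expected suprema.
In front of $\overline s$, it replaces a probability $\eps$ by $\eps^c$ or $\eps^{1/c}$, and this can change the corresponding quantile by an unbounded factor.
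Theorem~\ref{thm:mourtada} therefore does not give the order of magnitude of a prescribed quantile.

The outer constants cannot simply be erased from~\eqref{eq:mourtada}.
Already for $K=[-1,1]$ and $u\to0$, one has $-\log\gamma_1(uK^\circ)=\log(1/u)+O(1)$, whereas $\widetilde s(K,u)=\log(1/u)+\frac12\log\log(1/u)+O(1)$.
A different parameter is needed.

\subsection{Small ball probabilities with exact exponent}
\label{sec:main}

\paragraph{Main result.}
For a convex body $K$, not necessarily symmetric, define the distribution function of the oscillation and the expected modulus of continuity by
\begin{align*}
F_K(u)&=\P\Big(\sup_{t,t'\in K}\ip{t-t'}X\leq u\Big)=\gamma_n\big(u(K-K)^\circ\big),\\
\omega_K(r)&=\E\sup_{t,t'\in K,\ \norm{t-t'}\leq r}\ip{t-t'}X=w\big((K-K)\cap rB_2\big).
\end{align*}

\begin{theorem}
\label{thm:main}
There is a universal constant $c\geq1$ with the following property.
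For every $n\geq1$, every convex body $K\subset\R^n$ and every $r>0$ with $N(K,r)\geq2$,
\begin{equation}
\label{eq:main}
F_K\big(\omega_K(r)/c\big)\leq\frac1{N(K,r)}\leq F_K\big(c\,\omega_K(r)\big).
\end{equation}
Moreover, if $K$ is symmetric and $0<u<w(K)/c$, then
\begin{equation}
\label{eq:main-sym}
\log N\big(K,r_*(K,cu)\big)\leq-\log\gamma_n(uK^\circ)\leq\log N\big(K,r_*(K,u/c)\big).
\end{equation}
\end{theorem}

The estimate~\eqref{eq:main-sym} uses the same two ingredients as~\eqref{eq:mourtada}, but combines them differently.
Local widths select a scale, and the small ball probability is the reciprocal of the covering number at that scale.
Theorem~\ref{thm:mourtada} follows from~\eqref{eq:main-sym}, as we check in Section~\ref{sec:recover}.

Theorem~\ref{thm:main} identifies every lower quantile.
If $K$ is not a point and $0<\eps\leq1/2$, then
\begin{equation}
\label{eq:quantile}
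F_K^{-1}(\eps)\asymp\omega_K(r_\eps),\qquad\text{where}\quad r_\eps=\sup\{r>0:N(K,r)\geq1/\eps\}.
\end{equation}

The proof of Theorem~\ref{thm:mourtada} relies on the duality of metric entropy~\cite{AMS04}, which itself loses a constant in the exponent.
We use instead the Blaschke--Santal\'o and Bourgain--Milman inequalities.
Inequalities of this kind are contained in~\eqref{eq:main}: for symmetric $K$ with interior points, letting $r\to0$ gives $(\vol_n(K)\vol_n(K^\circ))^{1/n}\asymp1/n$.
At scale $r$, we apply the Bourgain--Milman inequality in a dimension of order $\omega_K(r)^2/r^2$, which causes an additive error of that order in the exponent.
A growth property of covering numbers of convex sets (Lemma~\ref{lem:growth}) then converts this error into a bounded change of $u$.

\subsection{Comparison inequality and intrinsic volumes}
\label{sec:conseq}

\paragraph{Stochastic domination.}
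A map $\phi$ is \emph{expansive} if $\norm{\phi(t)-\phi(t')}\geq\norm{t-t'}$ for all $t,t'$.

\begin{corollary}
\label{cor:comparison}
There is a universal constant $c$ such that, whenever $K_1,K_2\subset\R^n$ are convex bodies and there is an expansive map $\phi:K_1\to K_2$,
\[
F_{K_2}(u)\leq F_{K_1}(cu)\qquad\text{for all }u>0.
\]
\end{corollary}

In other words, the oscillation over $K_1$ is stochastically dominated by $c$ times the oscillation over $K_2$.
The bound of~\cite[Corollary~1.5]{Mou26} has $F_{K_1}(cu)^{1/c}$ on the right, while Slepian's inequality~\cite{Sle62} requires $\phi$ to preserve norms.

\paragraph{Intrinsic volumes.}
Let $V_j(K)$ denote the $j$-th intrinsic volume of $K$.
A description of $V_j(K)$ by covering numbers and local widths is given in~\cite[Theorem~1.8]{Mou26}, up to a constant factor in the index $j$.
Combining Theorem~\ref{thm:main} with~\cite[Theorem~1.9]{Mou26} gives a formula at the exact index.

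\begin{corollary}
\label{cor:intrinsic}
For every convex body $K\subset\R^n$ and $1\leq j\leq n$,
\[
j\,V_j(K)^{1/j}\asymp\inf_{r>0}\ \omega_K(r)\,N(K,r)^{1/j}.
\]
\end{corollary}

\subsection{General convex sets and one-sided lower tails}
\label{sec:general}

So far the events under study are symmetric.
A one-sided event $\{\sup_{t\in T}\ip tX\leq u\}$, with $T\subset\R^n$ and $u\in\R$ arbitrary, corresponds to a general closed convex set $L$.
For $u=0$ this set is a cone, and $\gamma_n(L)$ is a solid angle or a persistence probability.
Theorem~\ref{thm:mourtada} does not apply to such sets.

\paragraph{Exact exponent.}
For $m\in\inter L$, let $L_m=(L-m)\cap(m-L)$.
The next result reduces the general case to the symmetric one, at no cost in the exponent.

\begin{theorem}
\label{thm:symm}
For every closed convex set $L\subset\R^n$ with nonempty interior,
\[
\sup_{m\in\inter L}e^{-\norm m^2/2}\gamma_n(L_m)\leq\gamma_n(L)\leq\sup_{m\in\inter L}e^{-\norm m^2/2}\gamma_n(2L_m).
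\]
\end{theorem}

For symmetric $K$, set $N_*(K,u)=N(K,r_*(K,u))$ if $0<u<w(K)$, and $N_*(K,u)=1$ if $u\geq w(K)$.

\begin{corollary}
\label{cor:general}
There is a universal constant $c$ such that, for every closed convex set $L\subset\R^n$ with nonempty interior,
\[
\frac12\sup_{m\in\inter L}\frac{e^{-\norm m^2/2}}{N_*(L_m^\circ,1/c)}\leq\gamma_n(L)\leq\sup_{m\in\inter L}\frac{e^{-\norm m^2/2}}{N_*(L_m^\circ,c)}.
\]
\end{corollary}

When $L=\{x:\max_{t\in T}\ip tx\leq u\}$ for a finite set $T\not\ni0$, the body $L_m^\circ$ is the convex hull of the points $\pm t/(u-\ip tm)$, $t\in T$.

\paragraph{An integral formula with explicit constants.}
Our second characterization allows the dilation factor to approach $1$.
For a closed convex set $A$ with $0\in\inter A$, let
\begin{equation}
\label{eq:def-J}
D(A)=\E\dist(X,A)^2,\qquad J(A)=\int_1^\infty D(vA)\,\frac{\di v}v.
\end{equation}
The integral is finite because $A$ contains a centered ball.
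For a closed convex set $L$ with nonempty interior, let
\begin{equation}
\label{eq:def-Psi}
\Psi(L)=\inf_{m\in\inter L}\Big\{\frac{\norm m^2}2+J(L-m)\Big\}.
\end{equation}
This definition involves only second moments of $1$-Lipschitz functions of $X$.
The function being minimized is convex in $m$.
If $L$ is symmetric it is also even, and then $\Psi(L)=J(L)$.

\begin{theorem}
\label{thm:integral}
For every closed convex set $L\subset\R^n$ with nonempty interior and every $0<\eps\leq1/2$,
\begin{equation}
\label{eq:integral}
\Psi(L)\leq-\log\gamma_n(L)\leq\frac3{2\eps^2}\,\Psi\big((1-\eps)L\big).
\end{equation}
If $L$ is symmetric, this holds for every $0<\eps<1$ with the factor $(1+\eps)/(2\eps^2)$ in place of $3/(2\eps^2)$.
\end{theorem}

No smallness of $\gamma_n(L)$ is assumed.
Since cones are invariant under dilation, every closed convex cone $C$ with nonempty interior satisfies
\[
\Psi(C)\leq-\log\gamma_n(C)\leq6\,\Psi(C).
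\]
Theorem~\ref{thm:integral} also shows that, at the precision of Theorem~\ref{thm:mourtada}, covering numbers are not needed.

\begin{corollary}
\label{cor:widths}
For every symmetric convex body $K\subset\R^n$ and $0<u<w(K)/2$,
\[
\frac14\int_{2u}^{w(K)}s_*(K,v)\,\frac{\di v}v\leq-\log\gamma_n(uK^\circ)\leq42\int_{u/4}^{w(K)}s_*(K,v)\,\frac{\di v}v.
\]
\end{corollary}

\paragraph{Sharpness.}
At the finer precision of Theorem~\ref{thm:main}, knowing the order of the local widths is no longer enough.
In addition, the dilation in Theorem~\ref{thm:integral} cannot be removed, and the order $\eps^{-2}$ is optimal.

\begin{proposition}
\label{prop:sharp}
Let $n\geq1$.
\begin{enumerate}
\item There are symmetric convex bodies $K_1\subset K_2\subset\R^n$ with $w(K_2\cap rB_2)\leq9\,w(K_1\cap rB_2)$ for all $r>0$, and $\lim_{\eps\to0}F_{K_2}^{-1}(\eps)/F_{K_1}^{-1}(\eps)\geq n/e$.
\item For $0<\eps\leq1/2$, the cube $L=[-\eps^{-1/2},\eps^{-1/2}]^n$ satisfies $-\log\gamma_n(L)\geq\Psi((1-\eps)L)/(350\,\eps^2)$.
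\end{enumerate}
\end{proposition}

\subsection{Related work}
\label{sec:related}

\paragraph{Small balls and the Wills functional.}
The closest work is~\cite{Mou26}, and the proof of Theorem~\ref{thm:main} borrows three ideas from the proofs of its Theorems~1.9 and~1.10.
The first is to bound small ball probabilities by the Wills functional through the functional Santal\'o inequality, following~\cite{AHY21}.
The second is to apply the Bourgain--Milman inequality to a Gaussian image of $K$.
The third is the argument that bounds the inradius of this image.

Dospolova, Germanskov and Zaporozhets~\cite{DGZ26} bound covering numbers in terms of the Wills functional, and the latter in terms of an integral of squared local widths, with constants in the exponents.
Their second bound is a counterpart of the right-hand inequality in Corollary~\ref{cor:widths}.

\paragraph{Metric projections.}
For a cone, $\E\dist(X,C)^2$ is the statistical dimension of the polar cone~\cite{ALMT14}.
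Pathak and Zhivotovskiy~\cite{PZ26} express the Gaussian width of a convex set as an integral over scales involving metric projections, and Theorem~\ref{thm:integral} can be seen as an analogue for the lower tail.
The change of variables in its proof is the one familiar from Talagrand's transport inequality~\cite{Tal96}.
We apply it to an average of metric projections.

\paragraph{Non-symmetric sets.}
Li and Shao~\cite{LS04} give upper and lower bounds on one-sided lower tails, which match under regularity conditions on the process.
Theorem~\ref{thm:symm} is a dimension-free form of the inequality $\vol_n(L)\leq\vol_n(2(L\cap-L))$ of Milman and Pajor~\cite{MP00} for centered bodies, and we adapt its entropic proof (see also~\cite{HSTV22}).
For sets with Gaussian barycenter at the origin, the correlation inequality of Nakamura and Tsuji~\cite{NT25} gives $\gamma_n(L)^2\leq\gamma_n(L\cap-L)$, which needs no dilation but doubles the exponent; see~\cite{MNT26} for refinements.
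We also use a variant of the (B)-theorem~\cite{CFM04} without symmetry.
Paouris and Pathak~\cite{PP26} prove a related variant, in which one optimizes over translations rather than exponential tilts.

\subsection{Organization of the paper}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof-main}, and Corollaries~\ref{cor:comparison} and~\ref{cor:intrinsic} in Section~\ref{sec:proof-conseq}.
Section~\ref{sec:proof-general} deals with general convex sets.
Section~\ref{sec:examples} contains the examples of Proposition~\ref{prop:sharp}.

\subsection{Notation}

A convex body is a nonempty compact convex set, possibly with empty interior, and $K$ is symmetric if $K=-K$.
The Euclidean norm is $\norm\cdot$, the unit ball and sphere of $\R^k$ are $B_2^k$ and $S^{k-1}$, and $|S|$ is the cardinality of a finite set $S$.
We write $a\asymp b$ if $a/c\leq b\leq ca$ for a universal constant $c$.

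A set is \emph{$\delta$-separated} if its distinct points are at distance strictly larger than $\delta$.
A maximal $\delta$-separated subset of $K$ is a $\delta$-net, so it has at least $N(K,\delta)$ points, while any $2\delta$-separated subset has at most $N(K,\delta)$ points.
For convex $K$, the centers of a covering may be taken in $K$, by projecting them onto $K$.

\section{Characterization of small ball probabilities with exact exponent}
\label{sec:proof-main}

In this section $K$ is a convex body with more than one point.
All terms of~\eqref{eq:main} are invariant under translation, so we assume $0\in K$.
We write
\[
\Delta=K-K,\qquad\Delta_r=\Delta\cap rB_2,\qquad\omega=\omega_K,\qquad N(r)=N(K,r),\qquad d(r)=\frac{\omega(r)^2}{r^2}.
\]

\subsection{Preliminaries}

For $0<r\leq r'$ we have $\Delta_r\subset\Delta_{r'}\subset(r'/r)\Delta_r$.
Hence $\omega$ is nondecreasing and continuous, and $d$ is nonincreasing.
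Moreover, $\omega$ maps $(0,\diam K]$ onto $(0,w(\Delta)]$.
If $r\leq\diam K$, then $\Delta_r$ contains a pair of opposite points of norm $r$, so that
\begin{equation}
\label{eq:d-lower}
d(r)\geq2/\pi\qquad\text{for }0<r\leq\diam K.
\end{equation}
We often use the Gaussian Poincar\'e inequality in the following form: an $r$-Lipschitz function of a standard Gaussian vector has variance at most $r^2$.
We also need three classical results.

\begin{fact}[Functional Santal\'o inequality~\cite{Bal86,AKM04}]
\label{fac:santalo}
If $f,g:\R^n\to\R^+$ are even and measurable, and $f(x)g(y)\leq e^{-\ip xy}$ for all $x,y$, then $\int f\int g\leq(2\pi)^n$.
\end{fact}

\begin{fact}[Rogers--Shephard~\cite{RS57}, Bourgain--Milman~\cite{BM87}]
\label{fac:volume}
Every convex body $M\subset\R^k$ satisfies $\vol_k(M-M)\leq4^k\vol_k(M)$.
If $M$ is symmetric with nonempty interior, then $\vol_k(M)\vol_k(M^\circ)\geq c_0^{-k}\vol_k(B_2^k)^2$, where $c_0\geq1$ is universal.
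\end{fact}

\begin{fact}[Chevet--Gordon inequalities~\cite{Gor85,Gor88}]
\label{fac:gordon}
Let $G$ be a $k\times n$ matrix with independent standard Gaussian entries, and let $a_k=w(B_2^k)\in[\sqrt{k-1},\sqrt k]$.
For nonempty compact $T\subset rB_2$, one has $\E\max_{t\in T}\norm{Gt}\leq ra_k+w(T)$.
If $T\subset rS^{n-1}$, then also $\E\min_{t\in T}\norm{Gt}\geq ra_k-w(T)$.
\end{fact}

\subsection{Growth of covering numbers}

The following lemma shows that dividing $\omega$ by a large constant multiplies the covering number by a large power of $e^{d(r)}$.

\begin{lemma}
\label{lem:growth}
Let $0<r\leq\diam K$ and let $\ell\geq1$ be an integer.
If $r'>0$ and $\omega(r')\leq256^{-\ell}\omega(r)$, then
\[
N(r')\geq N(r)\exp\big(\ell\,d(r)/16\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\ell=1$.
Indeed, we may then pass through radii $r_i\leq r$ with $\omega(r_i)=256^{-i}\omega(r)$, $0<i<\ell$, for which $d(r_i)\geq d(r)$.

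Since $\omega(r')<\omega(r)$ we have $r'<r$, and then $r'/r\leq\omega(r')/\omega(r)\leq1/256$.
Set $\eta=4r'\leq r/64$.
Choose a maximal $r$-separated set $P\subset K$, a maximal $\eta$-separated set $Q\subset K$ and a maximal $8\eta$-separated set $S\subset\Delta_{r/4}$.
Then $|P|\geq N(r)$ and $|Q|\leq N(r')$.

\emph{The set $S$ is large.}
Every point of $\Delta_{r/4}$ is the sum of a point of $S$ and a point of $2\Delta\cap32r'B_2\subset32\Delta_{r'}$.
By the usual bound on a maximum of Gaussian variables,
\[
\frac{\omega(r)}4\leq\omega(r/4)\leq\frac r4\sqrt{2\log|S|}+32\,\omega(r')\leq\frac r4\sqrt{2\log|S|}+\frac{\omega(r)}8.
\]
Thus $\log|S|\geq d(r)/8$.

\emph{Neighbors in $Q$.}
For $q\in Q$, let $Q_q=\{q'\in Q:\norm{q'-q}\leq r/4\}$.
Consider the points $(p+q')/2\in K$, for $(p,q')\in P\times Q_q$.
Two of them with different $p$ are at distance more than $(r-r/2)/2\geq2r'$.
Two of them with the same $p$ and different $q'$ are at distance more than $\eta/2=2r'$.
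Hence $|P||Q_q|\leq N(r')$.

\emph{An injection.}
Write each $z\in S$ as $z=a_z-b_z$ with $a_z,b_z\in K$, and let $\pi:K\to Q$ be a nearest point map.
To $(p,z)\in P\times S$ we associate the pair
\[
(q,q')=\Big(\pi\Big(\frac{p+a_z}2\Big),\ \pi\Big(\frac{p+b_z}2\Big)\Big).
\]
We have $\norm{q-q'-z/2}\leq2\eta$, so that $\norm{q-q'}\leq r/8+2\eta\leq r/4$ and $q'\in Q_q$.
Suppose that $(p,z)$ and $(p',z')$ give the same pair.
Then $\norm{z-z'}\leq8\eta$, so $z=z'$.
Next, $(p+a_z)/2$ and $(p'+a_z)/2$ are both within $\eta$ of $q$, so $\norm{p-p'}\leq4\eta\leq r$ and $p=p'$.
The map is therefore injective, and
\[
|P||S|\leq\sum_{q\in Q}|Q_q|\leq\frac{N(r')^2}{|P|}.
\]
We conclude that $N(r')\geq|P|\sqrt{|S|}\geq N(r)e^{d(r)/16}$.
\end{proof}

\subsection{Upper bound}

The Wills functional of a nonempty bounded set $T\subset\R^n$, and its transform $\Lambda_K$, are defined by
\[
W(T)=(2\pi)^{-n/2}\int_{\R^n}e^{-\dist(y,T)^2/2}\,\di y,\qquad\Lambda_K(u)=\sup_{\lambda\geq0}\{\log W(\lambda\Delta)-\lambda u\}\geq0.
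\]
The first lemma comes from~\cite{AHY21,Mou26}; we include its short proof.

\begin{lemma}
\label{lem:santalo}
For every $u>0$, one has $F_K(u)\leq e^{-\Lambda_K(u)}$.
\end{lemma}

\begin{proof}
Let $\lambda\geq0$.
If $x\in u\Delta^\circ$, $y\in\R^n$ and $z\in\lambda\Delta$, then
\[
\ip xy=\ip xz+\ip x{y-z}\leq\lambda u+\norm x^2/2+\norm{y-z}^2/2.
\]
So Fact~\ref{fac:santalo} applies to $f(x)=\mathbf 1(x\in u\Delta^\circ)e^{-\norm x^2/2}$ and $g(y)=e^{-\lambda u-\dist(y,\lambda\Delta)^2/2}$.
It gives $F_K(u)W(\lambda\Delta)e^{-\lambda u}\leq1$.
\end{proof}

\begin{lemma}
\label{lem:wills}
For $0<r\leq\diam K$, one has $\Lambda_K(\omega(r)/256)\geq\log N(r)-\log20$.
\end{lemma}

\begin{proof}
Let $u=\omega(r)$, $d=d(r)$ and $E=\{x\in\R^n:u/2\leq h_{\Delta_r}(x)\leq8u\}$.
The variable $h_{\Delta_r}(X)$ is nonnegative, with mean $u$ and variance at most $r^2\leq\pi u^2/2$ by~\eqref{eq:d-lower}.
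The Paley--Zygmund and Chebyshev inequalities give
\[
\gamma_n(E)\geq\frac1{4(1+\pi/2)}-\frac\pi{98}\geq\frac1{20}.
\]

Let $P$ be a maximal $r$-separated subset of $K$, and let $\lambda=16u/r^2$.
We claim that the sets $\lambda t+E$, $t\in P$, are disjoint.
Otherwise $\lambda z=x-x'$ for some $x,x'\in E$ and some $z\in\Delta$ with $\norm z>r$.
Since $\pm rz/\norm z\in\Delta_r$, we would get $\lambda\norm z^2=\ip z{x-x'}\leq16u\norm z/r$, that is, $\norm z\leq r$.

Now fix $t\in P$ and $x\in E$, and choose $z\in\Delta_r$ with $\ip zx\geq u/2$.
Let $\theta=u/(2r^2)\leq\lambda$.
As $K\subset\Delta$, the point $\lambda t+\theta z$ lies in $2\lambda\Delta$, and hence
\[
\dist(\lambda t+x,2\lambda\Delta)^2\leq\norm{x-\theta z}^2\leq\norm x^2-\theta u+\theta^2r^2=\norm x^2-d/4.
\]
Integrating over the disjoint sets $\lambda t+E$ yields $W(2\lambda\Delta)\geq|P|\gamma_n(E)e^{d/8}\geq N(r)e^{d/8}/20$.
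The lemma follows, since $2\lambda\cdot u/256=d/8$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}
\label{lem:lower}
There is a universal constant $c_1$ such that $F_K(9\,\omega(r))\geq e^{-c_1d(r)}/N(r)$ for $0<r\leq\diam K$.
\end{lemma}

\begin{proof}
Let $u=\omega(r)$, $d=d(r)$ and $k=\lceil64d\rceil+1$, and let $G$ be as in Fact~\ref{fac:gordon}.
By~\eqref{eq:d-lower},
\[
k\leq68d,\qquad8u\leq ra_k\leq8.25u,\qquad2r\leq2.51u.
\]

\emph{A good event.}
Each of the following three conditions fails with probability at most $1/4$:
\begin{equation}
\label{eq:good}
\max_{z\in\Delta_r}\norm{Gz}\leq12u,\qquad\min_{z\in\Delta\cap rS^{n-1}}\norm{Gz}>4u,\qquad w(G\Delta_r)<4ua_k.
\end{equation}
Indeed, the maximum and the minimum are $r$-Lipschitz functions of $G$.
By Fact~\ref{fac:gordon} their means are at most $9.25u$ and at least $7u$ respectively, and we apply Chebyshev's inequality with deviation $2r$.
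For the third condition, note that $G^*y$ has the law of $\norm yX$ for fixed $y\in\R^k$.
Hence $\E w(G\Delta_r)=ua_k$, and Markov's inequality applies.
We now fix a matrix $G$ satisfying~\eqref{eq:good}.

\emph{A narrow direction.}
By the second condition and homogeneity, $\norm{Gz}>4u$ whenever $z\in\Delta$ and $\norm z\geq r$.
If $G\Delta$ contained $4uB_2^k$, then so would $G\Delta_r$, contradicting the third condition.
Thus there is $y_0\in S^{k-1}$ with $h_{G\Delta}(y_0)\leq4u$.

\emph{A volume bound.}
The body $K$ is covered by $N(r)$ sets $t_i+\Delta_r$ with $t_i\in K$.
By the first condition, $u^{-1}GK+\frac12B_2^k$ is covered by $N(r)$ balls of radius $13$.
Its difference body is $u^{-1}G\Delta+B_2^k$, whose volume is then at most $52^kN(r)\vol_k(B_2^k)$ by Fact~\ref{fac:volume}.
By the same fact, the polar of this difference body,
\[
M=\{y\in\R^k:h_{G\Delta}(y)+u\norm y\leq u\},
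\]
has volume at least $(52c_0)^{-k}\vol_k(B_2^k)/N(r)$.

\emph{From volume to spherical measure.}
Every $y\in2y_0+M$ satisfies $1\leq\norm y\leq3$ and $h_{G\Delta}(y)\leq9u\leq9u\norm y$.
Thus $2y_0+M$ lies in the intersection of $3B_2^k$ with the cone generated by
\[
\Sigma_G=\{y\in S^{k-1}:h_\Delta(G^*y)\leq9u\}.
\]
If $\sigma$ is the uniform probability measure on $S^{k-1}$, this intersection has volume $3^k\vol_k(B_2^k)\sigma(\Sigma_G)$.
Therefore $\sigma(\Sigma_G)\geq(156c_0)^{-k}/N(r)$.

Finally, $G^*y$ has law $\gamma_n$ for each $y\in S^{k-1}$, and~\eqref{eq:good} holds with probability at least $1/4$.
By Fubini's theorem,
\[
F_K(9u)=\E\sigma(\Sigma_G)\geq\frac{(156c_0)^{-68d}}{4N(r)}.
\]
Since $4\leq e^{3d}$ by~\eqref{eq:d-lower}, we may take $c_1=3+68\log(156c_0)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Let $0<r\leq\diam K$, and choose $r'<r$ with $\omega(r')=256^{-80}\omega(r)$.
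Lemma~\ref{lem:growth} and~\eqref{eq:d-lower} give $N(r')\geq e^{10/\pi}N(r)\geq20N(r)$.
By Lemma~\ref{lem:wills} at scale $r'$, for any $c_2\geq256^{81}$,
\begin{equation}
\label{eq:final-upper}
\Lambda_K\big(\omega(r)/c_2\big)\geq\log N(r).
\end{equation}
This also holds for $r>\diam K$, where $N(r)=1$.
With Lemma~\ref{lem:santalo}, it gives the left inequality of~\eqref{eq:main} for all $r>0$.

Next, let $r>0$ and $C=256^{\lceil16c_1\rceil}$.
If $C\omega(r)\leq w(\Delta)$, choose $\rho\in(0,\diam K]$ with $\omega(\rho)=C\omega(r)$.
Lemmas~\ref{lem:lower} and~\ref{lem:growth} give
\[
F_K\big(9C\omega(r)\big)\geq\frac{e^{-c_1d(\rho)}}{N(\rho)}\geq\frac1{N(r)}.
\]
If instead $C\omega(r)>w(\Delta)$, then $F_K(9C\omega(r))\geq1/2$ by Markov's inequality.
So, with $c_2=\max\{256^{81},9C\}$, for all $r>0$,
\begin{equation}
\label{eq:final-lower}
F_K\big(c_2\,\omega(r)\big)\geq\frac1{\max\{N(r),2\}}.
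\end{equation}
This proves~\eqref{eq:main}.
The quantile formula~\eqref{eq:quantile} follows by letting $r\uparrow r_\eps$ in the upper bound and $r\downarrow r_\eps$ in~\eqref{eq:final-lower}, since $\omega$ is continuous.

Suppose now that $K$ is symmetric, so that $\Delta=2K$ and $\gamma_n(uK^\circ)=F_K(2u)$.
If $0<v<w(K)$ and $r=r_*(K,v)$, then $w(K\cap rB_2)=v$ and $K\not\subset rB_2$.
Hence
\begin{equation}
\label{eq:sym}
v\leq\omega(r)\leq2v\qquad\text{and}\qquad N(r)\geq2.
\end{equation}
Applying~\eqref{eq:main} with $v=2c_2u$ and with $v=u/c_2$ proves~\eqref{eq:main-sym} with $c=2c_2$.
\qed

\medskip
The same argument, together with Markov's inequality when $u/c_2\geq w(K)$, shows that for symmetric $K$ and every $u>0$,
\begin{equation}
\label{eq:all-u}
\frac1{2N_*(K,u/c_2)}\leq\gamma_n(uK^\circ)\leq\frac1{N_*(K,2c_2u)}.
\end{equation}
This is trivially true for $K=\{0\}$ as well.

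\subsection{Recovering Theorem~\ref{thm:mourtada}}
\label{sec:recover}

Let $K$ be symmetric, $r=r_*(K,u)$ and $H=\log N(r)$.
To deduce~\eqref{eq:mourtada} from~\eqref{eq:main-sym}, it is enough to show that, for a universal $c_3\geq512$ and $u<w(K)/c_3$,
\[
\overline s(K,c_3u)/16\leq H\leq\overline s(K,u).
\]
If $H>s_*(K,u)$, then $u/\sqrt H<r$, so $\log N(u/\sqrt H)\geq H$ and $H\leq\widetilde s(K,u)$.
This gives the right inequality.
For the left one, Lemma~\ref{lem:growth} and~\eqref{eq:sym} yield $s_*(K,c_3u)\leq16H$.
Moreover, $N(\rho)\leq N(r)N(\Delta_r,\rho)$ for all $\rho>0$, and Sudakov's minoration gives $\log N(\Delta_r,\rho)\leq c_4u^2/\rho^2$ with $c_4$ universal.
Thus $\log N(c_3u/\sqrt s)\geq s$ implies $s\leq H+c_4s/c_3^2$.
If $c_3^2\geq2c_4$, we obtain $\widetilde s(K,c_3u)\leq2H$.

\section{Comparison inequality and intrinsic volumes}
\label{sec:proof-conseq}

In this section, $c=c_2$ is the constant of~\eqref{eq:final-upper} and~\eqref{eq:final-lower}.

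\subsection{Proof of Corollary~\ref{cor:comparison}}

We use two properties of the Wills functional.
The first is Hadwiger's formula $W(K)=\sum_jV_j(K/\sqrt{2\pi})$ for convex bodies~\cite{Had75}.
Since $V_j$ is proportional to the mean volume of $j$-dimensional projections, Fact~\ref{fac:volume} gives $V_j(K-K)\leq V_j(4K)$, and hence $W(K-K)\leq W(4K)$.
The second is Mourtada's comparison theorem~\cite[Theorem~4.1]{Mou25}: if $T\subset\R^n$ is nonempty and $\varphi:T\to\R^n$ is $1$-Lipschitz, then $W(\varphi(T))\leq W(T)$.
Its relevance to small ball comparisons is pointed out in~\cite{Mou26}.

We may assume that $\delta=\diam K_1>0$.
Let $\Delta_i=K_i-K_i$.
Applying the comparison theorem to rescalings of $\phi^{-1}$, we get for $\lambda>0$
\[
W(\lambda\Delta_1)\leq W(4\lambda K_1)\leq W(4\lambda K_2)\leq W(4\lambda\Delta_2).
\]
Therefore $\Lambda_{K_1}(4u)\leq\Lambda_{K_2}(u)$.

If $4cu<\omega_{K_1}(\delta/2)$, choose $r<\delta/2$ with $\omega_{K_1}(r)=4cu$, and note that $N(K_1,r)\geq2$.
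By Lemma~\ref{lem:santalo}, \eqref{eq:final-upper} and~\eqref{eq:final-lower},
\[
F_{K_2}(u)\leq e^{-\Lambda_{K_1}(4u)}\leq\frac1{N(K_1,r)}\leq F_{K_1}(4c^2u).
\]

Otherwise, $\sqrt{2/\pi}\,\delta\leq w(\Delta_1)\leq2\omega_{K_1}(\delta/2)\leq8cu$, so $x=u/\delta$ is at least $1/(11c)$.
Let $g$ be a standard Gaussian variable.
Since $\diam K_2\geq\delta$,
\[
1-F_{K_2}(u)\geq\P(|g|>x)=e^{-x^2/2}\E e^{-x|g|}\geq e^{-x^2/2-x}\geq e^{-12cx^2}.
\]
On the other hand, $h_{\Delta_1}$ is $\delta$-Lipschitz with mean at most $8cu$.
Gaussian concentration gives $1-F_{K_1}(13cu)\leq e^{-25c^2x^2/2}\leq e^{-12cx^2}$.
Thus $F_{K_2}(u)\leq F_{K_1}(13cu)$ in this case.
\qed

\subsection{Proof of Corollary~\ref{cor:intrinsic}}

Both sides vanish if $K$ is a point.
Otherwise, \cite[Theorem~1.9]{Mou26} applied to $K-K$, together with $V_j(K)\leq V_j(K-K)\leq4^jV_j(K)$, states that
\[
jV_j(K)^{1/j}\asymp I,\qquad\text{where}\quad I=\inf_{u>0}uF_K(u)^{-1/j}.
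\]
By~\eqref{eq:final-lower}, $I\leq2c\,\omega_K(r)N(K,r)^{1/j}$ for every $r>0$.
Conversely, let $u>0$.
If $cu\leq w(K-K)$, choose $r$ with $\omega_K(r)=cu$; otherwise let $r=\diam K$.
In both cases $\omega_K(r)\leq cu$ and $F_K(u)\leq1/N(K,r)$, so that $\omega_K(r)N(K,r)^{1/j}\leq c\,uF_K(u)^{-1/j}$.
\qed

\section{Gaussian measure of general convex sets}
\label{sec:proof-general}

We now prove Theorems~\ref{thm:symm} and~\ref{thm:integral}, which do not depend on the preceding sections, and their corollaries.
Throughout, $A\subset\R^n$ is a closed convex set with $0\in\inter A$.

\subsection{Preliminaries}

\begin{fact}
\label{fac:logconcave}
Let $Y$ be a centered random vector with a log-concave density with respect to $\gamma_n$.
\begin{enumerate}
\item \textup{(Harg\'e~\cite{Har04})} For every convex $f:\R^n\to\R$, one has $\E f(Y)\leq\E f(X)$.
\item \textup{(Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM04})} One has $\var(\norm Y^2)\leq2\E\norm Y^2$.
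\end{enumerate}
\end{fact}

The second statement is the case $f(y)=\norm{y-\E Y}^2$ of the inequality $\var f(Y)\leq\frac12\E\norm{\nabla f(Y)}^2$, which is proved in~\cite{CFM04} under the condition $\E\nabla f(Y)=0$.
It passes from smooth densities to general ones by approximation.

Define
\[
\Gamma(A)=\inf_{b\in\R^n}\int_Ae^{\ip by}\,\gamma_n(\di y)\leq1.
\]
The logarithm of the integral is a smooth function of $b$ with positive definite Hessian, and it tends to infinity with $\norm b$ because $0\in\inter A$.
The infimum is thus attained at a single point.
This point is the unique $b$ for which the probability measure proportional to $\mathbf 1(y\in A)e^{\ip by}\gamma_n(\di y)$ is centered.
We let $Y_A$ denote a random vector with this centered law.

Let $L$ be closed and convex with nonempty interior, and let $m_L=\E[X\mid X\in L]\in\inter L$.
Translating by $m_L$ gives
\begin{equation}
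\label{eq:center}
\gamma_n(L)=e^{-\norm{m_L}^2/2}\int_{L-m_L}e^{-\ip{m_L}y}\,\gamma_n(\di y)=e^{-\norm{m_L}^2/2}\,\Gamma(L-m_L),
\end{equation}
since the measure being integrated is centered.

\begin{lemma}
\label{lem:dilation}
The function $\psi(\tau)=\log\Gamma(e^\tau A)$ is smooth and concave on $\R$, and $\psi'(\tau)\geq D(e^\tau A)$.
\end{lemma}

\begin{proof}
After a change of variables, $\psi(\tau)=\min_b\Theta(\tau,b)$, where
\[
\Theta(\tau,b)=n\tau-\frac n2\log(2\pi)+\log\int_A\exp\big(\ip bx-e^{2\tau}\norm x^2/2\big)\,\di x.
\]
The minimizer $b(\tau)$ is smooth by the implicit function theorem, and hence so is $\psi$.
Fix $\tau$, and let $Y=Y_{e^\tau A}$.
The function $\Theta(\cdot,b(\tau))$ lies above $\psi$ and touches it at $\tau$.
Differentiating it twice,
\[
\psi'(\tau)=n-\E\norm Y^2,\qquad\psi''(\tau)\leq\var(\norm Y^2)-2\E\norm Y^2\leq0,
\]
by Fact~\ref{fac:logconcave}.
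Finally, the function
\[
f(x)=\norm x^2-\dist(x,e^\tau A)^2=\sup_{y\in e^\tau A}\{2\ip xy-\norm y^2\}
\]
is convex, so that $\E\norm Y^2=\E f(Y)\leq\E f(X)=n-D(e^\tau A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symm} and Corollary~\ref{cor:general}}

Since $m+L_m\subset L$ and $L_m$ is symmetric,
\[
\gamma_n(L)\geq e^{-\norm m^2/2}\int_{L_m}\cosh\ip my\,\gamma_n(\di y)\geq e^{-\norm m^2/2}\gamma_n(L_m).
\]
For the other inequality, by~\eqref{eq:center} it suffices to show that $\Gamma(A)\leq\gamma_n(2(A\cap-A))$.

Let $Y,Y'$ be independent copies of $Y_{\sqrt2A}$, let $b$ be the corresponding minimizer, and let $Z=(Y+Y')/\sqrt2$.
By rotation invariance of $\gamma_n\otimes\gamma_n$, the density of $Z$ with respect to $\gamma_n$ is
\[
g(z)=\Gamma(\sqrt2A)^{-2}\,e^{\sqrt2\ip bz}\,\gamma_n\big(\{z':z+z'\in2A,\ z-z'\in2A\}\big).
\]
It vanishes outside $2A$, and it is log-concave by Pr\'ekopa's theorem.
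As $Z$ is centered, two applications of Jensen's inequality give, for any $b'\in\R^n$,
\[
-\log g(0)\leq-\E\log g(Z)=\E\log\frac{e^{\ip{b'}Z}}{g(Z)}\leq\log\int_{2A}e^{\ip{b'}z}\,\gamma_n(\di z).
\]
Hence $g(0)\geq1/\Gamma(2A)$.
Using the concavity in Lemma~\ref{lem:dilation}, we conclude that
\[
\gamma_n\big(2(A\cap-A)\big)=g(0)\,\Gamma(\sqrt2A)^2\geq\frac{\Gamma(\sqrt2A)^2}{\Gamma(2A)}\geq\Gamma(A).
\]
This proves Theorem~\ref{thm:symm}.
Corollary~\ref{cor:general} follows by applying~\eqref{eq:all-u} to $K=L_m^\circ$, with $u=1$ and $u=2$.
\qed

\subsection{Proof of Theorem~\ref{thm:integral}}

\paragraph{Left inequality.}
By Lemma~\ref{lem:dilation} and since $\psi\leq0$,
\[
-\log\Gamma(A)\geq\int_0^\infty\psi'(\tau)\,\di\tau\geq\int_0^\infty D(e^\tau A)\,\di\tau=J(A).
\]
With~\eqref{eq:center}, this gives $-\log\gamma_n(L)\geq\norm{m_L}^2/2+J(L-m_L)\geq\Psi(L)$.

\paragraph{Right inequality.}
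We construct an injective map from $\R^n$ into a dilate of $A$ and control its Jacobian.
The metric projection onto $A$ is not injective, but an average of the projections onto all the dilates $vA$, $v\geq1$, is.

\begin{lemma}
\label{lem:transport}
Let $\alpha>1$ and $a=\alpha/(\alpha-1)$.
Then, for every $m\in\R^n$,
\[
-\log\gamma_n(aA)\leq\frac{\alpha^2+\alpha}2J(A),\qquad-\log\gamma_n(m+aA)\leq\frac34\norm m^2+\frac{\alpha^2+3\alpha}2J(A).
\]
\end{lemma}

\begin{proof}
All integrals in $v$ are over $[1,\infty)$.
Let $p(v)=\alpha v^{-\alpha-1}$, a probability density with mean $a$ and distribution function $P(v)=1-v^{-\alpha}$.
Let $\Pi_v$ be the metric projection onto $vA$, and set
\[
R_v(x)=x-\Pi_v(x),\qquad R(x)=\int R_v(x)\,p(v)\,\di v,\qquad T(x)=x-R(x).
\]

\emph{Properties of $T$.}
The point $T(x)/a$ is the average of the points $\Pi_v(x)/v\in A$ under the probability density $vp(v)/a$.
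Hence $T(\R^n)\subset aA$.

The maps $R_v$ and $\Pi_v$ are $1$-Lipschitz, and they are the gradients of the convex functions $\frac12\dist(\cdot,vA)^2$ and $\frac12\norm\cdot^2-\frac12\dist(\cdot,vA)^2$.
So, almost everywhere, the Jacobian matrix $\nabla R_v$ exists and is symmetric with spectrum in $[0,1]$.
By Fubini's theorem and dominated convergence, $\nabla R(x)=\int\nabla R_v(x)\,p(v)\,\di v$ for almost every $x$.

Since $R_v$ vanishes on $v_0A$ for $v\geq v_0$, the map $R$ is $P(v_0)$-Lipschitz on $v_0A$.
As $P(v_0)<1$ and the interiors of these sets exhaust $\R^n$, the map $T$ is injective and $\nabla R$ has spectrum in $[0,1)$.

\emph{Change of variables.}
The area formula for the injective Lipschitz map $m+T$ gives
\[
\gamma_n(m+aA)\geq\E\exp\Big(\frac{\norm X^2-\norm{m+T(X)}^2}2+\log\det\big(I_n-\nabla R(X)\big)\Big).
\]
Let $\chi(y)=-\log(1-y)-y$ for $0\leq y<1$.
By Jensen's inequality and the Gaussian integration by parts formula $\E\ip X{R(X)}=\E\tr\nabla R(X)$,
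\begin{equation}
\label{eq:entropy}
-\log\gamma_n(m+aA)\leq\frac12\E\norm{m-R(X)}^2+\E\tr\chi\big(\nabla R(X)\big).
\end{equation}

\emph{The Jacobian term.}
Let $\beta:[1,\infty)\to[0,1]$ be measurable and vanish for large $v$, and let $B(v)=\int_1^v\beta p\leq P(v)$.
Since $\chi'(y)=y/(1-y)$ is increasing,
\[
\chi\Big(\int\beta p\Big)=\int\chi'(B)\,\beta p\leq\int\chi'(P)\,\beta p=\alpha\int\beta(v)P(v)\,\frac{\di v}v.
\]
Apply this to $\beta(v)=\ip{\nabla R_v(x)e_i}{e_i}$, where $(e_i)$ is an orthonormal eigenbasis of $\nabla R(x)$, and sum over $i$.
Taking expectations,
\begin{equation}
\label{eq:jacobian}
\E\tr\chi\big(\nabla R(X)\big)\leq\alpha\int\E\big[\tr\nabla R_v(X)\big]\,P(v)\,\frac{\di v}v.
\end{equation}
Write $\delta(v)=D(vA)=\E\norm{R_v(X)}^2$.
Differentiating the identity $\delta(v)=v^2\E\dist(X/v,A)^2$ gives $v\delta'(v)=2\delta(v)-2\E\ip X{R_v(X)}$.
Therefore $\E\tr\nabla R_v(X)=\delta(v)-v\delta'(v)/2$.
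We insert this in~\eqref{eq:jacobian} and integrate by parts, using $P(1)=0$ and $\delta(\infty)=0$:
\[
\E\tr\chi\big(\nabla R(X)\big)\leq\int\Big(\alpha(1-v^{-\alpha})+\frac{\alpha^2}2v^{-\alpha}\Big)\delta(v)\,\frac{\di v}v.
\]

\emph{Conclusion.}
By convexity, $\E\norm{R(X)}^2\leq\int\alpha v^{-\alpha}\delta(v)\,\di v/v$.
For $\kappa\geq1/2$ we have $\alpha\leq\alpha^2/2+\kappa\alpha$, and hence
\[
\kappa\E\norm{R(X)}^2+\E\tr\chi\big(\nabla R(X)\big)\leq\Big(\frac{\alpha^2}2+\kappa\alpha\Big)J(A).
\]
The first claim follows from~\eqref{eq:entropy} with $m=0$ and $\kappa=1/2$.
The second follows with $\kappa=3/2$, since $\frac12\norm{m-R}^2\leq\frac34\norm m^2+\frac32\norm R^2$.
\end{proof}

Now take $\alpha=1/\eps$, so that $a=1/(1-\eps)$.
If $L$ is symmetric, the first bound of Lemma~\ref{lem:transport} with $A=(1-\eps)L$ is the desired inequality.
In general, let $m\in\inter((1-\eps)L)$ and $A=(1-\eps)L-m$, so that $L=am+aA$.
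For $\eps\leq1/2$ we have $a\leq2\leq\alpha$, and the second bound gives
\[
-\log\gamma_n(L)\leq\frac{3a^2}4\norm m^2+\frac{\alpha^2+3\alpha}2J(A)\leq\frac{3\alpha^2}2\Big(\frac{\norm m^2}2+J(A)\Big).
\]
Taking the infimum over $m$ completes the proof.
\qed

\subsection{Proof of Corollary~\ref{cor:widths}}

Write $w=w(K)$, $s(v)=s_*(K,v)$ and $\delta(v)=D(vK^\circ)$.
As in~\eqref{eq:d-lower}, $s(v)\geq2/\pi$ for $0<v<w$.
The symmetric case of Theorem~\ref{thm:integral}, with $\eps=1/2$, states that for all $u>0$,
\begin{equation}
\label{eq:three}
\int_u^\infty\delta(v)\,\frac{\di v}v\leq-\log\gamma_n(uK^\circ)\leq3\int_{u/2}^\infty\delta(v)\,\frac{\di v}v.
\end{equation}

For all $x$ and $r$ we have $h_{K\cap rB_2}(x)\leq v+r\dist(x,vK^\circ)$.
If $2v<w$, taking expectations with $r=r_*(K,2v)$ gives $\delta(v)\geq v^2/r^2=s(2v)/4$.
This proves the lower bound.

If $v<2w$, let $r=r_*(K,v/2)$.
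By Markov's inequality, with probability at least $1/2$ the vector $X$ belongs to $v(K\cap rB_2)^\circ\subset vK^\circ+(v/r)B_2$.
So $\dist(X,vK^\circ)$ has a median at most $v/r=2\sqrt{s(v/2)}$.
Its variance is at most $1$, so its mean exceeds this median by at most $1$, and
\[
\delta(v)\leq\big(2\sqrt{s(v/2)}+1\big)^2+1\leq8s(v/2)+3\leq13\,s(v/2).
\]
For the remaining range, the left side of~\eqref{eq:three} and Markov's inequality give
\[
\int_{2w}^\infty\delta(v)\,\frac{\di v}v\leq\log2\leq\frac2\pi\log8\leq\int_{u/4}^ws(v)\,\frac{\di v}v.
\]
The upper bound follows, with constant $3(13+1)=42$.
\qed

\section{Examples}
\label{sec:examples}

We prove the two parts of Proposition~\ref{prop:sharp} in turn.

\subsection{Equivalent local widths and different quantiles}

Let
\[
K_1=\Big\{t\in\R^n:\sum_{i=1}^n2^i|t_i|\leq1\Big\},\qquad K_2=\Big\{t\in\R^n:\max_{1\leq i\leq n}2^i|t_i|\leq1\Big\}.
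\]
For $0<r\leq1/2$, let $j$ be the largest $i\leq n$ with $2^{-i}\geq r$.
Separating the first $j$ coordinates from the others,
\[
w(K_2\cap rB_2)\leq r\sqrt j+\sum_{j<i\leq n}2^{-i}\leq3r\sqrt j.
\]
By the Cauchy--Schwarz inequality, $K_1$ contains the ball of radius $r/2$ in the first $j$ coordinates.
Hence $w(K_1\cap rB_2)\geq(r/2)\sqrt{j/2}$, and the ratio of the two local widths is at most $6\sqrt2<9$.
For $r>1/2$, we use $w(K_2)\leq1$ and $w(K_1\cap rB_2)\geq1/\sqrt{2\pi}$.

On the other hand, $\gamma_n(uK_i^\circ)\sim(2\pi)^{-n/2}\vol_n(K_i^\circ)u^n$ as $u\to0$.
The set $K_1^\circ$ is a box, and $K_2^\circ$ is the cross-polytope with the same half-axes, so $\vol_n(K_1^\circ)=n!\vol_n(K_2^\circ)$.
The ratio of the quantiles therefore tends to $(n!)^{1/n}\geq n/e$.

\subsection{The cube}

Let $u=\eps^{-1/2}\geq\sqrt2$ and $u'=(1-\eps)u=u-1/u\geq u/2$.
The standard Gaussian density $\varphi$ on $\R$ satisfies $\varphi(u')\leq e\varphi(u)$.
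For $v>0$,
\[
D([-v,v]^n)=2n\int_0^\infty y^2\varphi(v+y)\,\di y\leq2n\varphi(v)\int_0^\infty y^2e^{-vy}\,\di y=\frac{4n\varphi(v)}{v^3}.
\]
Consequently, for $L=[-u,u]^n$,
\[
\Psi\big((1-\eps)L\big)\leq4n\int_{u'}^\infty\frac{\varphi(v)}{v^4}\,\di v\leq\frac{4n\varphi(u')}{(u')^5}\leq\frac{350\,n\varphi(u)}{u^5}.
\]
Meanwhile, the standard lower bound on the Gaussian tail gives
\[
-\log\gamma_n(L)\geq n\big(1-\gamma_1([-u,u])\big)\geq\frac{2nu\,\varphi(u)}{1+u^2}\geq\frac{n\varphi(u)}u.
\]
Since $u^4=\eps^{-2}$, the claim follows.

\end{document}
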